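\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rem}{\medskip\noindent\underline{Remark}: }

\title{Ground-State Breathers in a Honeycomb Lattice from the Anti-Continuum Limit to the Semi-Dirac Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlinear honeycomb lattice whose phonon gap closes at a semi-Dirac point. We prove that it has exponentially localized discrete breathers at every frequency in the gap and every coupling for which the gap is open, for both hardening and softening forces. At weak coupling these are the breathers continued from a single cell. As the gap closes they converge, after rescaling and along subsequences, to fully localized solitons of the nonlinear semi-Dirac equation. Their far field is governed by a spreading Gaussian rather than a separable profile, and we find the exact decay rate of the midgap soliton in every direction. Finally, for frequencies near one edge of the gap, we prove that the breathers are spectrally stable at weak coupling and unstable near the semi-Dirac point.
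\end{abstract}

\section{Introduction}
\subsection{Motivation, background, and outline}
Discrete breathers are time-periodic motions of a nonlinear lattice that decay in space. They can be constructed by continuation from uncoupled oscillators~\cite{MA}, or from a nonlinear Schr\"odinger (NLS) soliton near an isolated band edge~\cite{BPP}. Variational constructions are available for hard potentials~\cite{AKK} and for the monochromatic gap solitons of discrete NLS equations~\cite{Pankov}. In a narrow gap two bands contribute at leading order, and the envelope equation is of Dirac type; see \cite{HLW,BDDT} for one-dimensional systems.

Hofstrand~\cite{Hof} recently studied a honeycomb lattice whose gap closes, at the coupling $\lambda=1/2$, in a \textit{semi-Dirac point}, where the contact of the bands is conical along one axis and parabolic along the other. That paper establishes breathers for sufficiently small $\lambda$, follows them numerically to $\lambda=0.48$, and observes a loss of stability on the way. It formally derives a nonlinear semi-Dirac equation, and its Theorem~2.1 gives line solitons of that equation, which have infinite energy. Fully localized solitons are left as an open problem, and the breathers are described by a core on finitely many sites joined to separable tails.

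If one space variable is read as time, the stationary semi-Dirac equation is a Hamiltonian system of forward and backward heat equations. Homoclinic solutions of such systems were constructed variationally by Bartsch and Ding~\cite{BD} and by Ding and Xu~\cite{DX}. The bare existence of a localized solution of the PDE should therefore be credited to that literature. Our contributions are the passage to the lattice and the shape and stability of the solutions. The key observation is that the lattice has the same structure, with a killed random walk in place of the heat flow. This yields convergence of resolvents in operator norm, and hence a continuum limit that needs no non-degeneracy hypothesis.

In Section~\ref{sec:pde} we prove this convergence and describe the localized solitons at both edges and at the center of the gap (Theorem~\ref{sol}). At the center, the transverse decay rate is $\sqrt3$, a value fixed by the cubic term.

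Section~\ref{sec:lat} contains the main results. Breathers exist for \emph{all} $0\le\lambda<1/2$ and \emph{all} gap frequencies (Theorem~\ref{exist}). They converge to localized solitons as $\lambda\to1/2$ (Theorem~\ref{limit}), and their tails obey an explicit asymptotic law (Theorem~\ref{tail}).

Section~\ref{sec:stab} proves a change of stability between the two limits for frequencies near one edge of the gap (Theorem~\ref{stab}). Section~\ref{sec:con} lists what remains open.

\subsection{Lattice model and scaling}
The model of \cite{Hof}, for $x_{n,m}=(x^A_{n,m},x^B_{n,m})\in\R^2$ and $(n,m)\in\mathbb Z^2$, is
\begin{equation}\label{model}
\begin{aligned}
\ddot x^A_{n,m}&=-\omega_0^2x^A_{n,m}+x^B_{n,m}-g|x_{n,m}|^2x^A_{n,m}+\lambda\big[x^B_{n,m-1}+x^B_{n+1,m-1}\big],\\
\ddot x^B_{n,m}&=-\omega_0^2x^B_{n,m}+x^A_{n,m}-g|x_{n,m}|^2x^B_{n,m}+\lambda\big[x^A_{n,m+1}+x^A_{n-1,m+1}\big],
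\end{aligned}
\end{equation}
with $\omega_0^2>3$ and $g=\pm1$. Put $\ep=1-2\lambda\in(0,1]$. The gap is $|\omega^2-\omega_0^2|<\ep$, so its frequencies are
\[\omega^2=\omega_0^2+g\ep\nu,\qquad -1<\nu<1 .\]
In particular $\omega^2>2$. We write $\X=(Z,H)$ and $\tau=\omega t$, and substitute
\begin{equation}\label{scale}
x_{n,m}(t)=\sqrt\ep\,(-1)^m\,(w^A,\,gw^B)(\X_{n,m},\tau),\qquad \X_{n,m}=\big(\ep m,\sqrt{2\ep}\,(2n+m)\big).
\end{equation}
With $(Pu)_{n,m}=\frac12(u_{n,m-1}+u_{n+1,m-1})$, system \eqref{model} is equivalent to
\begin{equation}\label{w}
-\frac{g\omega^2}{\ep}(\partial_\tau^2+1)w+(\cL_\ep+\nu)w=|w|^2w,\qquad
\cL_\ep=\begin{pmatrix}0&d_\ep\\ d_\ep^*&0\end{pmatrix},\quad d_\ep=\frac{1-(1-\ep)P}{\ep}.
\end{equation}
For $\ep=0$ we set $d_0=1+\partial_Z-\partial_H^2$. Then $\cL_0$ is the semi-Dirac operator, with spectrum $\R\setminus(-1,1)$, and the stationary semi-Dirac equation is
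\begin{equation}\label{sd}
(\cL_0+\nu)\Psi=|\Psi|^2\Psi,\qquad \Psi=(U,V):\R^2\to\R^2 .
\end{equation}
If $\Psi$ solves \eqref{sd}, then $\Psi/\sqrt2$ solves the stationary equation of \cite{Hof} with $g=1$.

\section{Continuum regime and localized solitons}\label{sec:pde}
\subsection{Convergence of the Green's functions}
Rectangles of size $\ep\times2\sqrt{2\ep}$ centered at the points $\X_{n,m}$ tile the plane. We call them cells; their area is $h=(2\ep)^{3/2}$. Lattice functions are identified with functions constant on cells. Inverses of lattice operators act on functions on $\R^2$ after averaging over cells.

Let $\cX^s$ be the space of $\R^2$-valued $L^s$ functions of $(\X,\tau)\in\R^2\times\R/2\pi\mathbb Z$, for the measure $d\X\,d\tau/2\pi$, that are even and $\pi$-antiperiodic in $\tau$. Such a function has an expansion $f=\sum f_p\cos p\tau$ over odd $p\ge1$, with $\|f_p\|_s\le2\|f\|_s$. In this class \eqref{w} reads $w=K_\ep(|w|^2w)$, where
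\[
K_\ep f=R_\ep f_1\cos\tau+\sum_{p\ge3}S_pf_p\cos p\tau,\quad R_\ep=(\cL_\ep+\nu)^{-1},\quad S_p=\ep\big[g(p^2-1)\omega^2+\ep(\cL_\ep+\nu)\big]^{-1}.
\]
We define $K_0f=R_0f_1\cos\tau$. The solutions of $w=K_0(|w|^2w)$ are exactly the functions $\frac2{\sqrt3}\Psi\cos\tau$ with $\Psi$ solving \eqref{sd}.

The operator $\ep(\cL_\ep+\nu)$ has norm at most $2$ on $\ell^2$. The same holds on every $\ell^s$ if a pair is normed by the larger of the norms of its components. A Neumann series gives
\begin{equation}\label{S}
\|S_p\|\le\frac{\ep}{2p^2-4},\qquad \sum_{p=3,5,\dots}\frac1{2p^2-4}\le\frac47\sum_{p=3,5,\dots}\frac1{p^2-1}=\frac17 .
\end{equation}
The operators $d_\ep^{-1}=\ep\sum_{m\ge0}(1-\ep)^mP^m$ and $d_0^{-1}$ are convolutions with
\[
G_\ep(\X_{n,m})=\frac{(1-\ep)^m}{2\sqrt{2\ep}}\,2^{-m}\binom{m}{n+m}\mathbf 1_{m\ge0},\qquad
G_0(\X)=\frac{e^{-Z-H^2/4Z}}{\sqrt{4\pi Z}}\,\mathbf 1_{Z>0}.
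\]
Both are probability densities. Hence, on every $L^s$,
\begin{equation}\label{neu}
R_\ep=\sum_{j\ge0}(-\nu)^j\cL_\ep^{-j-1},\qquad \cL_\ep^{-1}=\begin{pmatrix}0&(d_\ep^*)^{-1}\\ d_\ep^{-1}&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{conv}
Let $1\le r\le s\le\infty$ and $1/r-1/s<2/3$. The operators $\cL_\ep^{-1}:L^r\to L^s$ and $K_\ep:\cX^r\to\cX^s$ are bounded, and they converge in norm to $\cL_0^{-1}$ and $K_0$ as $\ep\to0$.
\end{lemma}
\begin{proof}
The binomial probabilities are at most $C(m+1)^{-1/2}$. For $1\le\theta<3$ this gives
\[\|G_\ep\|_\theta^\theta\le C\ep\sum_{m\ge0}e^{-\ep m}\big(\ep(m+1)\big)^{-(\theta-1)/2}\le C_\theta .\]
By the de Moivre--Laplace theorem, $G_\ep\to G_0$ almost everywhere. Scheff\'e's lemma gives convergence in $L^1$, and interpolation gives it in $L^\theta$ for all $\theta<3$.

Let $[\X]$ be the center of the cell containing $\X$. The kernel of $d_\ep^{-1}-d_0^{-1}$ is $G_\ep([\X]-[\Y])-G_0(\X-\Y)$. Its $L^\theta$ norm in either variable is at most
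\[\|G_\ep-G_0\|_\theta+\sup_{[\Y]=0}\|G_0(\cdot+\Y)-G_0\|_\theta\longrightarrow0 .\]
Young's inequality with $1-1/\theta=1/r-1/s$ proves the claim for $\cL_\ep^{-1}$, and \eqref{neu} extends it to $R_\ep$. Lattice functions satisfy $\|u\|_s\le h^{1/s-1/r}\|u\|_r$. So by \eqref{S} the higher harmonics contribute $O(\ep^{1-\frac32(1/r-1/s)})$, which tends to zero.
\end{proof}

For $\q=(a,b)$ let
\[\gamma_\ep(\q)=\ep^{-1}\big[1-(1-\ep)e^{\ep a}\cosh(\sqrt{2\ep}\,b)\big],\qquad \gamma_0(\q)=1-a-b^2 .\]
Let $\Omega_\ep$ be the open neighborhood of the origin on which $\gamma_\ep(\pm\q)>0$ and $\gamma_\ep(\q)\gamma_\ep(-\q)>\nu^2$. In particular,
\[\Omega_0=\big\{(a,b):\ b^2+\sqrt{a^2+\nu^2}<1\big\}.\]

\begin{lemma}\label{decay}
Let $0\le\ep\le1$ and $w=K_\ep(|w|^2w)$. Suppose $M=\sup_\tau|w|$ is bounded and tends to zero at infinity. Then $M\le Ce^{-\q\cdot\X}$ for each $\q\in\Omega_\ep$. If $\q\in\Omega_0$ and the hypotheses on $M$ hold uniformly along a sequence $\ep\to0$, then $C$ is uniform for small $\ep$.
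\end{lemma}
\begin{proof}
For a convolution kernel $k$ put $\|k\|_\q=\int|k|e^{\q\cdot\X}$; on the lattice the integral means $h\sum$. Then $\|G_\ep\|_\q=1/\gamma_\ep(\q)$, so \eqref{neu} converges in this norm for $\q\in\Omega_\ep$. The Neumann series for $S_p$ gives
\begin{equation}\label{Sw}
\|S_p\|_\q\le C\ep p^{-2}\quad\text{whenever}\quad(1-\ep)e^{\ep|a|}\cosh(\sqrt{2\ep}\,b)\le3,
\end{equation}
which includes $\Omega_\ep$. Thus $M\le k*M^3$ for a kernel $k\ge0$ with $\|k\|_{\mathbf 0}+\|k\|_\q\le C_0$. If $\q\in\Omega_0$, then $C_0$ is uniform for small $\ep$.

Choose $r_0$ so that $M^2\le1/(2C_0)$ for $|\X|>r_0$. The bounded weight $\chi=\min(e^{\q\cdot\X},j)$ satisfies $\chi(\X+\Y)\le(1+e^{\q\cdot\Y})\chi(\X)$. Therefore
\[\|\chi M\|_\infty\le C_0\|\chi M^3\|_\infty\le\tfrac12\|\chi M\|_\infty+C_0e^{|\q|r_0}\|M\|_\infty^3 .\]
Absorb the first term and let $j\to\infty$.
\end{proof}

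\subsection{A dual variational principle}
The action is strongly indefinite, so we use the dual method, as in \cite{AL} for gap solitons and \cite{MS} for breathers of wave equations. For a bounded symmetric $K:\cX^{4/3}\to\cX^4$ let
\[\Lambda(K)=\sup\{\langle f,Kf\rangle:\ \|f\|_{4/3}=1\}.\]
Pairing $w=K(|w|^2w)$ with $|w|^2w$ shows that every nonzero solution satisfies $\Lambda(K)\|w\|_4^2\ge1$. We call a solution a \textit{ground state} if equality holds. The action of a solution is $\frac14\|w\|_4^4$, so ground states have least action among nonzero solutions.

Call $K$ \textit{admissible} if $\Lambda(K)>0$ and $K$ is a norm limit of integral operators whose kernels are bounded, have finite range in $\X$, and are invariant under a fixed two-dimensional lattice of translations. The next lemma is a form of concentration--compactness~\cite{Lions}. It applies equally to functions of $\X$ alone.

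\begin{lemma}\label{dual}
An admissible $K$ has a ground state. If $K^{(j)}\to K$ in norm and $w_j$ is a ground state of $K^{(j)}$, then a subsequence of translates of $w_j$ converges in $\cX^4$ to a ground state of $K$.
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(K)$. Apply Ekeland's principle to the nonnegative $C^1$ functional $\Lambda\|f\|_{4/3}^2-\langle f,Kf\rangle$, starting from a maximizing sequence of norm $\Lambda^{-3/2}$. We obtain functions $f^{(j)}=|w_j|^2w_j$ such that
\[\|w_j\|_4^2\to1/\Lambda,\qquad w_j-Kf^{(j)}\to0\ \text{ in }\cX^4 .\]
The sequence in the second assertion has the same two properties, so we treat both together.

Choose an approximating operator $K'$ with $\|K'f^{(j)}\|_4\ge c>0$ for large $j$. Let $c_{j,i}$ be the $L^4$ norm of $K'f^{(j)}$ over the $i$th period cell. Since the kernel is bounded and of finite range, $\sum_ic_{j,i}^{4/3}\le C$. Hence $c^4\le C\sup_ic_{j,i}^{8/3}$. After translating and passing to a subsequence, $c_{j,0}\ge c'>0$ and $f^{(j)}\rightharpoonup f$.

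By dominated convergence $K'f^{(j)}\to K'f$ in $L^4_{\rm loc}$, so $f\ne0$. By approximation the same local convergence holds for $K$. Thus $w_j\to w:=Kf$ in $L^4_{\rm loc}$ and $f=|w|^2w$. As $w$ is a nonzero solution, $\|w\|_4^2\ge1/\Lambda=\lim\|w_j\|_4^2$. Weak convergence and uniform convexity now give $w_j\to w$ in $\cX^4$.
\end{proof}

\subsection{Stationary solutions}
Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ in $\R^2$. We use the following facts~\cite{We83,Kwong,CGNT}. Up to sign and translation, $Q$ is the only nonzero real solution of least $L^4$ norm. The kernel of $-\Delta+1-3Q^2$ is spanned by the first derivatives of $Q$. Finally,
\begin{equation}\label{Q}
N:=\|Q\|_2^2=\|\nabla Q\|_2^2=\tfrac12\|Q\|_4^4=2\inf_{F\ne0}\frac{\|F\|_2^2\|\nabla F\|_2^2}{\|F\|_4^4}.
\end{equation}
Put $u_0(Z,H)=Q(\sqrt2Z,H)$ and $\varphi(\X)=|Z|+H^2/(4|Z|)$, with $\varphi(\mathbf 0)=0$.

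\begin{theorem}\label{sol}
For each $\nu\in(-1,1)$, equation \eqref{sd} has a ground state. Every ground state is smooth and is $O(e^{-\q\cdot\X})$ for all $\q\in\Omega_0$. Moreover:
\begin{enumerate}
\item As $\nu\to1$, a subsequence of translated ground states converges locally uniformly to a nonzero $L^4$ solution of \eqref{sd} with $\nu=1$.
\item For $\nu\le0$ we have $U,V>0$, up to an overall sign. For $\nu=0$, both $\log V(Z,H)$ and $\log U(-Z,H)$ equal $-I(\X)+o(|\X|)$ as $|\X|\to\infty$, where
\[I(\X)=\begin{cases}\varphi(\X),&|H|\le2\sqrt3\,Z,\\ 3\varphi(\X),&\sqrt3\,|H|\le-2Z,\\ \sqrt3\,|H|-2Z,&\text{otherwise.}\end{cases}\]
\item Let $\delta=1+\nu$ and define $\Phi=(u,v)$ by $(U+V,V-U)(\X)=\sqrt{2\delta}\,\Phi(\sqrt\delta\,\X)$. As $\delta\to0$, up to sign and translation, $u\to u_0$ and $\delta^{-1/2}v\to-\frac12\partial_Zu_0$ in every Sobolev space $\mathrm H^s$.
\end{enumerate}
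\end{theorem}
\begin{proof}
Fix a real Schwartz function $f\neq0$ in the positive spectral subspace of $\cL_0$. Then $\langle f,R_0f\rangle\ge\langle f,(\cL_0+1)^{-1}f\rangle>0$, so $\Lambda(R_0)\ge c>0$ uniformly in $\nu$. By \eqref{neu} the kernel of $R_0$ lies in $L^2$, and truncating it shows that $R_0$ and $K_0$ are admissible. Lemma~\ref{dual} gives ground states, which are bounded in $L^4$ uniformly in $\nu$.

We have $\Psi=\cL_0^{-1}(|\Psi|^2\Psi-\nu\Psi)$. Lemma~\ref{conv} bounds $\Psi$ first in $L^6$ and then in $L^\infty$, uniformly in $\nu$. Since $G_0\in L^2\cap L^{4/3}$, the ground states are equicontinuous and each vanishes at infinity. Lemma~\ref{decay} gives the decay. Since $R_0:\mathrm H^s\to\mathrm H^{s+1}$ and $\mathrm H^s\cap L^\infty$ is an algebra, $\Psi$ lies in every $\mathrm H^s$. By interpolation it is a Schwartz function.

\emph{Item 1.} On $L^2$ we have $R_0\le(1+\nu)^{-1}$. Hence $(1+\nu)\|\Psi\|_4^4\le\|\Psi\|_6^6$, and so $\|\Psi\|_\infty^2\ge1+\nu$. Translate a maximum of $|\Psi|$ to the origin and apply the Arzel\`a--Ascoli theorem and Fatou's lemma.

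\emph{Item 2.} For $\nu\le0$ the kernel of $R_0$ has nonnegative entries, by \eqref{neu}. Replace the components of $f=|\Psi|^2\Psi$ by their absolute values. This preserves $\|f\|_{4/3}$ and does not decrease $\langle f,R_0f\rangle$, so it produces another maximizer. Thus $(|U|,|V|)$ is also a ground state. A nonnegative solution satisfies
\begin{equation}\label{pos}
V\ge G_0*U^3,\qquad U\ge G_0(-\,\cdot)*V^3 .
\end{equation}
If $U>0$ at one point, then $V>0$ for all larger $Z$, so $U>0$ everywhere, and then $V>0$ everywhere. The same follows if $V>0$ at one point. Hence neither component of a ground state vanishes. Their signs agree, since otherwise the replacement would strictly increase $\langle f,R_0f\rangle$.

Now let $\nu=0$. Maximizing first in $a$ and then in $b$ shows that
\[I(\X)=\sup\{aZ+bH:\ b^2/3-3<a<1-b^2\}.\]
For $\q=(a,b)$ in this region, $\q/3\in\Omega_0$ and $\gamma_0(\q)>0$. Therefore $V=G_0*(|\Psi|^2U)\le C_\q e^{-\q\cdot\X}$, which gives $\log V\le-I+o(|\X|)$.

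For the lower bound, let $\mathcal C_+$ and $\mathcal C_-$ be the first and second cones in the definition of $I$. The function $I$ is linear on each sector between them. So we can write $\X=\X_++\X_-$ with
\[\X_\pm\in\mathcal C_\pm,\qquad|\X_\pm|\le C|\X|,\qquad I(\X)=\varphi(\X_+)+3\varphi(\X_-).\]
Since $\varphi$ is Lipschitz on $\mathcal C_+$, for every $\Y\in\mathcal C_+$ we have
\[G_0\ge c(1+|\Y|)^{-1/2}e^{-\varphi(\Y)}\quad\text{on}\quad\Y+[1,3]\times[-1,1].\]
Note that $-\X_-\in\mathcal C_+$ and that $V\ge c$ on $B=[0,1]^2$. The second inequality of \eqref{pos} gives $U\ge c(1+|\X|)^{-1/2}e^{-\varphi(\X_-)}$ on the square $\X_--(2,0)+B$. Integrating over this square in the first inequality gives $V(\X)\ge c(1+|\X|)^{-2}e^{-I(\X)}$. The symmetry $(U,V)(Z,H)\mapsto(V,U)(-Z,H)$ of \eqref{sd} gives the claim for $U$.

\emph{Item 3.} Equation \eqref{sd} becomes
\begin{equation}\label{D}
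\cD_\delta\Phi=|\Phi|^2\Phi,\qquad \cD_\delta=\begin{pmatrix}1-\partial_H^2&\delta^{-1/2}\partial_Z\\-\delta^{-1/2}\partial_Z&1+\partial_H^2-2/\delta\end{pmatrix}.
\end{equation}
The symbol of $\cD_\delta$ at $(\xi,k)$ has eigenvalues $1+(\pm E-1)/\delta$, where $E^2=(1+\delta k^2)^2+\delta\xi^2$. For $\delta\le1$ we have $(E-1)/\delta\ge\max(k^2,\sqrt{1+\xi^2}-1)$. The inverse symbol is therefore bounded by $C(1+|\xi|+k^2)^{-1}$. It converges locally uniformly to the symbol of
\[\diag(\cN^{-1},0),\qquad \cN=1-\tfrac12\partial_Z^2-\partial_H^2,\]
and hence converges in $L^\theta$ for $3/2<\theta\le\infty$. By the Hausdorff--Young inequality, $\cD_\delta^{-1}$ converges in norm from $L^{4/3}$ to $L^4\cap L^6$ and from $L^2$ to $L^2\cap L^\infty$. It is also uniformly bounded from $\mathrm H^s$ to $\mathrm H^{s+1}$.

The limit operator is admissible, and its ground states are the translates of $\pm(u_0,0)$. Lemma~\ref{dual} gives $\Phi\to(u_0,0)$ in $L^4$. The mapping properties improve this to $L^6$, then to $L^2\cap L^\infty$, and then, by interpolation, to every $\mathrm H^s$. The second row of \eqref{D} gives the limit of $\delta^{-1/2}v$.
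\end{proof}

\section{Discrete breathers throughout the gap}\label{sec:lat}
\subsection{Existence and the anti-continuum regime}
A \textit{ground-state breather} is a solution of \eqref{model} obtained through \eqref{scale} from a ground state of $K_\ep$.

\begin{theorem}\label{exist}
Let $g=\pm1$, $0\le\lambda<1/2$, and $|\omega^2-\omega_0^2|<1-2\lambda$. Then \eqref{model} has a ground-state breather. Every such breather is smooth in time, has minimal period $2\pi/\omega$, and is $O(e^{-\q\cdot\X_{n,m}})$ for all $\q\in\Omega_\ep$.

For fixed $\nu$ and small $\lambda$, it is unique up to sign and lattice translation. It is then the continuation of the single-cell Duffing oscillation with $x^B=gx^A$, which is the branch studied in \cite{Hof}.
\end{theorem}
\begin{proof}
\emph{Existence.} Let $\phi$ equal $(1,1)/\sqrt2$ on one cell and zero elsewhere. The symbol of $\ep d_\ep$ has the form $\zeta=1-\beta e^{-i\theta}$ with $0\le\beta\le1-\ep$. Averaging over the Brillouin zone,
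\begin{equation}\label{site}
\langle\phi,R_\ep\phi\rangle=\ep h\operatorname{avg}\frac{\operatorname{Re}\zeta-\ep\nu}{|\zeta|^2-\ep^2\nu^2}>\frac{\ep h}2,
\end{equation}
because $2(\operatorname{Re}\zeta-\ep\nu)-(|\zeta|^2-\ep^2\nu^2)=(1-\ep\nu)^2-\beta^2>0$. Testing with $\phi\cos\tau$ gives $\Lambda(K_\ep)>0$. The kernels of $R_\ep$ and $S_p$ are summable in $(n,m,p)$, so truncation shows that $K_\ep$ is admissible. Lemma~\ref{dual} gives a ground state $w$. The same summability gives $\sup_\tau|w|\in\ell^{4/3}$, so Lemma~\ref{decay} applies. Smoothness follows from \eqref{w}.

\emph{Minimal period.} It suffices to show that the first harmonic $w_1=R_\ep f_1$ is nonzero, where $f=|w|^2w$. If $g=-1$, then $S_p\le0$, while $\langle f,K_\ep f\rangle>0$. Hence $f_1\ne0$. If $g=1$, then $S_p\ge0$, and testing with $\phi\cos^3\tau$ gives
\begin{equation}\label{test}
\Lambda(K_\ep)\ge\sqrt{3/2}\;h^{-3/2}\langle\phi,R_\ep\phi\rangle .
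\end{equation}
By \eqref{site} this exceeds $\frac12\ep h^{-1/2}$. If $f_1$ vanished, then \eqref{S} and $\|f_p\|_2\le2h^{-1/4}\|f\|_{4/3}$ would give $\Lambda(K_\ep)\le\frac27\ep h^{-1/2}$, a contradiction.

\emph{Weak coupling.} Ground states do not depend on the normalization of the measure, so we now give each cell measure one. Let $\lambda=0$ and $\delta=1+\nu\in(0,2)$. A ground state occupies one cell, since otherwise deleting a cell would give a smaller nonzero solution. In that cell put $(u,v)=(w^A+w^B,w^B-w^A)/\sqrt2$, $\rho=|w|^2$, and
\[T_j=-g\omega^2(\partial_\tau^2+1)+\delta-j\rho,\qquad j=1,3 .\]
The equations are $T_1u=0$ and $T_1v=2v$. These are Sturm--Liouville problems on $(0,\pi/2)$, with a Neumann condition at $0$ and a Dirichlet condition at $\pi/2$. The principal eigenvalue of $T_j$, meaning the one with a nodeless eigenfunction, is less than $\delta$ and strictly decreasing in $j$.

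No other eigenvalue lies in $[0,2]$. For $g=-1$ the others are at most $\delta-8\omega^2<0$. For $g=1$, \eqref{test} and $R_1\phi=\phi/\delta$ give $\|w\|_4^2\le\delta$. By \eqref{S},
\[\|w\|_\infty\le\sqrt2\,\|w\|_4+\tfrac27\|w\|_4^3\le2\|w\|_4,\]
so $\rho\le4\delta$. Since $\omega^2>2+\delta$, the other eigenvalues are at least $8\omega^2+\delta-12\delta>10$.

It follows that $v=0$, that $u$ is the principal eigenfunction of $T_1$, and that the linearization $T_3\oplus(T_1-2)$ is invertible. Thus $u$ is an even solution of $\omega^2u''+(\omega_0^2-g)u+gu^3=0$ with minimal period $2\pi$. The Duffing period is strictly monotone in the amplitude, so $u$ is unique up to sign. Finally, $K_\ep$ is norm-continuous in $\lambda$. By Lemma~\ref{dual}, all ground states for small $\lambda$ are close to this one up to sign and translation. The implicit function theorem identifies them with its unique continuation.
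\end{proof}

\subsection{The continuum limit}
\begin{theorem}\label{limit}
Fix $\nu\in(-1,1)$ and $g=\pm1$. Every sequence of ground-state breathers with $\ep\to0$ has a subsequence such that, after lattice translations,
\begin{equation}\label{lim}
\sup_{n,m,\tau}\;e^{\q\cdot\X_{n,m}}\Big|w(\X_{n,m},\tau)-\tfrac2{\sqrt3}\Psi(\X_{n,m})\cos\tau\Big|\longrightarrow0\qquad\text{for all }\q\in\Omega_0,
\end{equation}
where $\Psi$ is a ground state of \eqref{sd}. Along this subsequence the energy of the breather is
\[\frac{\omega_0^2\|\Psi\|_2^2+o(1)}{3\sqrt{2\ep}} .\]
\end{theorem}
\begin{proof}
Lemmas~\ref{conv} and \ref{dual} give convergence of translates in $\cX^4$. Since the cells shrink, each translation can be replaced by the nearest lattice translation. Apply Lemma~\ref{conv} to $w=K_\ep(|w|^2w)$, first with $(r,s)=(4/3,6)$ and then with $(2,\infty)$. This gives uniform convergence, so Lemma~\ref{decay} applies uniformly. Using it at $(1+\eta)\q\in\Omega_0$, with $\eta>0$ small, and interpolating gives \eqref{lim}.

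At $\tau=\pi/2$ all displacements vanish, so the energy is $\frac12\omega^2\ep h^{-1}\|\partial_\tau w(\cdot,\pi/2)\|_2^2$. By \eqref{S}, $\sum_{p\ge3}p\|w_p\|_2=O(\ep)$, where we use the Cauchy--Schwarz and Parseval relations in $p$. Since $w_1\to\frac2{\sqrt3}\Psi$ in $L^2$, the formula follows.
\end{proof}

\rem The core of these breathers covers on the order of $\ep^{-3/2}$ cells, and the PDE describes it as well as the tails. The theorem also fixes the amplitude. For $x=\psi e^{i\tau}+c.c.$, the resonant part of $|x|^2x$ is $2|\psi|^2\psi+(\psi\cdot\psi)\bar\psi$. The envelope equation of \cite{Hof} keeps only the first term, which overestimates the amplitude of a real profile by the factor $\sqrt{3/2}$.

\subsection{Spatial tails}
For $0<\lambda<1/2$ define $\kappa,D>0$ by
\[\cosh(\ep\kappa)=\frac{1+4\lambda^2-\ep^2\nu^2}{4\lambda},\qquad D=\frac{1-4\lambda^2-\ep^2\nu^2}{4\lambda\sinh(\ep\kappa)} .\]
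Their limits at $\ep=0$ are $\kappa=\sqrt{1-\nu^2}$ and $D=1/\kappa$.

\begin{theorem}\label{tail}
Let $0<\lambda<1/2$ and $|\nu|<1$. For every ground-state breather there are $\mathbf C_\pm\in\R^2$ such that, at lattice points,
\begin{equation}\label{gauss}
w(Z,H,\tau)=\frac{e^{-\kappa|Z|}}{\sqrt{4\pi D|Z|}}\Big[\mathbf C_\pm\,e^{-H^2/(4D|Z|)}\cos\tau+o(1)\Big]\qquad\text{as }Z\to\pm\infty,
\end{equation}
uniformly in $H$ and $\tau$. The remainder is uniform along the subsequences of Theorem~\ref{limit}, and \eqref{gauss} also holds for their limits. For fixed $\nu\le0$ and all small $\ep$ we have $|\mathbf C_\pm|\ge c>0$.
\end{theorem}
\begin{proof}
Take the Fourier transform in $H$, with dual variable $|k|<\pi/(2\sqrt{2\ep})$. Then $(1-\ep)P$ becomes the shift in $m$ multiplied by $\beta=(1-\ep)\cos(\sqrt{2\ep}\,k)$. Define $\kappa(k)>0$ and $\alpha_\pm(k)$ by
\begin{equation}\label{kap}
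4\beta\sinh^2\big(\ep\kappa(k)/2\big)=(1-\beta)^2-\ep^2\nu^2,\qquad \alpha_\pm=\ep^{-1}\big(1-\beta e^{\pm\ep\kappa(k)}\big),
\end{equation}
so that $\kappa(0)=\kappa$. The three-term operator $d_\ep d_\ep^*-\nu^2$ has Green's function $e^{-\kappa(k)|Z|}/(\alpha_--\alpha_+)$. Since $R_\ep=(\cL_\ep-\nu)(d_\ep d_\ep^*-\nu^2)^{-1}$, its kernel for $\pm Z>0$ is
\[
R_\ep(\X)=\frac1{2\pi}\int\mathsf B_\pm(k)e^{-\kappa(k)|Z|+ikH}dk,\qquad
\mathsf B_\pm=\frac1{\alpha_--\alpha_+}\begin{pmatrix}-\nu&\alpha_\pm\\ \alpha_\mp&-\nu\end{pmatrix}.
\]
At $Z=0$ both off-diagonal numerators are $\alpha_-$. We have $\alpha_-\ge1$ and $\alpha_+\alpha_-=\nu^2$, so all entries of $\mathsf B_\pm$ are bounded by $(1-\nu^2)^{-1}$.

Differentiating \eqref{kap} gives
\[-\frac{d(\ep\kappa(k))}{d\log\beta}=\frac{1-\beta^2-\ep^2\nu^2}{2\beta\sinh(\ep\kappa(k))}\ge1,\]
because the square of the denominator is $(1-\beta^2-\ep^2\nu^2)^2-4\beta^2\ep^2\nu^2$. Since $-\log\cos(\sqrt{2\ep}\,k)\ge\ep k^2$, we obtain
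\[\kappa(k)\ge\kappa+k^2,\qquad \kappa(k)=\kappa+Dk^2+O(k^4).\]
The function $(1-\beta)/\ep$ is analytic in $(\ep,k)$. So $\kappa(k)$ and $\alpha_\pm$ extend smoothly to $\ep=0$, where $\kappa(k)^2=(1+k^2)^2-\nu^2$ and $\alpha_\pm=1+k^2\mp\kappa(k)$, and the formula then represents $R_0$. Rescaling $k$ by $|Z|^{-1/2}$ and using the Gaussian majorant gives
\[
|R_\ep(\X)|\le\frac{Ce^{-\kappa|Z|}}{\sqrt{|Z|+\ep}},\qquad
R_\ep(\X)=\frac{e^{-\kappa|Z|}}{\sqrt{4\pi D|Z|}}\Big[\mathsf B_\pm(0)e^{-H^2/(4D|Z|)}+o(1)\Big],
\]
uniformly in $H$ and for $\ep$ in compact subsets of $[0,1)$.

The set $\Omega_\ep$ contains $(a,0)$ for $|a|<\kappa$. By Lemma~\ref{decay}, $f=|w|^2w$ satisfies $|f|\le Ce^{-2\kappa|Z|-c|H|}$. In $w_1(\X)=\int R_\ep(\X-\X')f_1(\X')\,d\X'$, the region $|Z'|>|Z|/2$ contributes $O(e^{-5\kappa|Z|/4})$. On the remaining region, dominated convergence gives \eqref{gauss} for the first harmonic, with
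\[\mathbf C_\pm=\mathsf B_\pm(0)\int e^{\pm\kappa Z'}f_1(\X')\,d\X' .\]
Here lattice integrals again mean $h\sum$. Since $\alpha_+\ge0$, we have $(1-\ep)e^{\ep\kappa}\le1$. So \eqref{Sw} applies with $b=0$ and $|a|=\kappa+\min(\kappa,1)$, and the higher harmonics sum to $O(e^{-|a||Z|})$.

All these bounds are uniform along the subsequences of Theorem~\ref{limit}, and $\mathbf C_\pm$ converge to their values for the limit. If $\nu\le0$, then $\mathsf B_\pm(0)$ is nonzero with nonnegative entries, and the limiting $f_1$ has components of one strict sign by Theorem~\ref{sol}. Every such limit of $\mathbf C_\pm$ is therefore nonzero.
\end{proof}

\rem At $\nu=0$ we have $e^{-\ep\kappa}=2\lambda$ and $D=1$. The leading term of the midgap tail is then a multiple of
\[|m|^{-1/2}(2\lambda)^{|m|}\exp\big(-(2n+m)^2/(2|m|)\big).\]
The separable profile proposed in \cite{Hof} behaves like $e^{-|Z|}\operatorname{sech}(\sqrt2H)$. It may fit over a bounded range of $Z$, but it lacks both the factor $|Z|^{-1/2}$ and the transverse spreading.

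\section{Dynamical stability}\label{sec:stab}
\subsection{Instability of the envelope}
We use the variables of \eqref{D} and set
\[W=|\Phi|^2+2\Phi\Phi^\top,\qquad L_+=\cD_\delta-W,\qquad L_-=\cD_\delta-\tfrac13W .\]
As in \cite{CGG}, we perturb from the NLS limit. Here that limit is mass-critical, so the Vakhitov--Kolokolov quantity~\cite{VK} vanishes and its first correction decides stability.

\begin{lemma}\label{env}
For small $\delta>0$, the ground state is unique up to sign and translation. Moreover, there are $z>0$ and nonzero $y_1,y_2\in L^2$ with $L_+y_1=\sqrt z\,y_2$ and $L_-y_2=-\sqrt z\,y_1$.
\end{lemma}
\begin{proof}
\emph{Uniqueness and symmetry.} Choose the sign and translate of $\Phi$ closest to $(u_0,0)$ in $L^2$. Then $u\perp\nabla u_0$. Let $\ell=\cN-3u_0^2$. By the proof of Theorem~\ref{sol}, the difference $y$ of two such ground states satisfies
\[\|\diag(\cN^{-1}\ell,1)y\|_2=o(1)\|y\|_2 .\]
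This operator is Fredholm and $y$ is orthogonal to its kernel, so $y=0$. Applying uniqueness to reflections of $\Phi$ shows that $u$ is even in both variables, while $v$ is odd in $Z$ and even in $H$. From now on we work in this symmetry class. There $\ell$ is invertible, and in operator norm on $L^2$,
\begin{equation}\label{Lp}
L_+^{-1}=(1-\cD_\delta^{-1}W)^{-1}\cD_\delta^{-1}\longrightarrow\diag(\ell^{-1},0).
\end{equation}

\emph{The sign of $\langle\Phi,L_+^{-1}\Phi\rangle$.} Let $\Phi_s=(su(s\X),s^2v(s\X))$ and $\chi=\partial_s\Phi_s|_{s=1}$. By \eqref{D},
\[\cD_\delta\Phi_s-|\Phi_s|^2\Phi_s=\Big((s-s^3)u+(s^3-s^5)uv^2,\ (s^2-s^4)(u^2v-v_{HH})+(s^2-s^6)v^3\Big)(s\X).\]
Differentiating at $s=1$ gives $L_+\chi=-2\Phi-2\psi$, where
\[\psi=\big(uv^2,\ -v_{HH}-v+u^2v+2v^3\big)\]
is the gradient of $J=\frac12\int(v_H^2-v^2+u^2v^2+v^4)$. Differentiating $\frac12\|\Phi_s\|_2^2$ and $J(\Phi_s)$ gives
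\[\langle\chi,\Phi\rangle=\int v^2,\qquad\langle\chi,\psi\rangle=\int\big(2v_H^2-v^2+2u^2v^2+3v^4\big).\]
Substituting $\Phi=-\frac12L_+\chi-\psi$, we obtain the identity
\[\langle\Phi,L_+^{-1}\Phi\rangle=\int\big(v_H^2+u^2v^2-v^2+\tfrac32v^4\big)+\langle\psi,L_+^{-1}\psi\rangle .\]
By Theorem~\ref{sol}, $\delta^{-1/2}\psi$ converges in $L^2$ to a vector whose first component is zero. So the last term is $o(\delta)$, by \eqref{Lp}.

Put $Y=\int Q^2|\nabla Q|^2$. Radial symmetry and the equation for $Q$ give $8\int Q_{xy}^2=\int(\Delta Q)^2=3Y-N$. Therefore
\[\lim_{\delta\to0}\frac{\langle\Phi,L_+^{-1}\Phi\rangle}{\delta}=\frac{\sqrt2}4\int\big(Q_{xy}^2+Q^2Q_x^2-Q_x^2\big)=\frac{\sqrt2}{32}(7Y-5N).\]
The sharp Nash inequality in the plane~\cite{CL} states that $\pi j_{1,1}^2\|F\|_2^4\le4\|F\|_1^2\|\nabla F\|_2^2$, where $j_{1,1}>3.8$ is the first positive zero of the Bessel function $J_1$. Taking $F=Q^2$ gives $Y\ge\pi j_{1,1}^2/4>3\pi$. A Gaussian in \eqref{Q} gives $N\le4\pi$. Hence $7Y>5N$, and $\langle\Phi,L_+^{-1}\Phi\rangle>0$ for small $\delta$.

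\emph{The eigenvalue.} As $\delta\to0$, in operator norm,
\[\cD_\delta^{-1}\big(\tfrac13W-zL_+^{-1}\big)\longrightarrow\diag\big(\cN^{-1}(u_0^2-z\ell^{-1}),0\big).\]
At $z=0$ the limit is compact, and its largest eigenvalue is $1$, which is simple with eigenfunction $u_0>0$. For small $\delta$ and small real $z$ there is thus exactly one eigenvalue $e_\delta(z)$ near $1$. It is real and analytic in $z$, and $e_\delta(z)\to e_0(z)$. Here
\[e_0(z)=\max_y\frac{\langle y,(u_0^2-z\ell^{-1})y\rangle}{\langle y,\cN y\rangle}.\]
Since $\ell^{-1}u_0=-\frac12(1+\X\cdot\nabla)u_0$ is orthogonal to $u_0$, the quotient equals $1$ at $y=u_0$. For $z\neq0$ this is not a critical point, so $e_0(z)>1$. Fix a small $z_1>0$. Then $e_\delta(z_1)>1$ for small $\delta$.

On the other hand, $e_\delta(0)=1$, with right eigenvector $\Phi$ and left eigenvector $|\Phi|^2\Phi$. Hence
\[e_\delta'(0)=-\langle\Phi,L_+^{-1}\Phi\rangle/\|\Phi\|_4^4<0 .\]
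So $e_\delta(z)=1$ for some $z\in(0,z_1)$. The eigenvector $y_2$ satisfies $L_-y_2=-zL_+^{-1}y_2$, and we take $y_1=\sqrt z\,L_+^{-1}y_2$.
\end{proof}

\subsection{Floquet spectrum of the breathers}
A breather is \textit{spectrally stable} if the spectrum of its monodromy operator on $\ell^2\times\ell^2$ lies on the unit circle.

\begin{theorem}\label{stab}
There is $\nu_0>-1$, depending on $\omega_0$, with the following property. For $g=\pm1$ and $-1<\nu<\nu_0$ there are $0<\lambda_1<\lambda_2<1/2$ and $c>0$ such that every ground-state breather
\begin{enumerate}
\item is spectrally stable if $0\le\lambda<\lambda_1$;
\item has a Floquet multiplier with $|\mu|\ge1+c(1-2\lambda)$ if $\lambda_2<\lambda<1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Item 1.} We use the Krein signature argument of \cite{Aubry}. At $\lambda=0$ the linearization in each cell splits into
\[\ddot y+(\omega_0^2-g+3g\rho)y=0,\qquad\ddot y+(\omega_0^2+g+g\rho)y=0 .\]
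Here $\rho=|w|^2$ vanishes off the excited cell, and it tends to zero as $\nu\to-1$ because the Duffing period tends to its linear value. In the excited cell the first equation has the double multiplier $1$.

The other multipliers are $e^{\pm i\theta_j}$, $j=1,2,3$, with the Krein form $\operatorname{Im}\sum\bar y\dot y$ positive for the sign $+$. The first equation off the excited cell gives $\theta_1=2\pi(\sqrt{\omega_0^2-g}/\omega-1)$, which is nonzero and tends to zero as $\nu\to-1$. The second equation, off and on the excited cell, gives $\theta_2$ and $\theta_3$. Both tend to
\[\theta_*=2\pi\Big(\sqrt{(\omega_0^2+g)/(\omega_0^2-g)}-1\Big),\qquad0<|\theta_*|<\pi .\]
For $\nu$ near $-1$, the set $\Sigma=\{e^{i\theta_j}\}$ is therefore disjoint from $\overline\Sigma\cup\{1\}$.

The monodromy operator is norm-continuous in $\lambda$ and preserves the Krein form. For small $\lambda$ the form remains uniformly definite on the spectral subspaces continued from $\Sigma$ and $\overline\Sigma$. On each of them the operator is unitary for an equivalent inner product. The remaining spectral subspace is two-dimensional and symplectic, and it contains the eigenvector $(\dot x,\ddot x)(0)$ with multiplier $1$. Both of its multipliers thus equal $1$.

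\emph{Item 2.} It suffices to treat a subsequence as in Theorem~\ref{limit}. We seek solutions of the linearization of \eqref{w} of the form $e^{\ep\sigma\tau/(2\omega^2)}y$, with $y$ complex, $\pi$-antiperiodic, and square integrable. The equation is
\[y=K_\ep(\sigma)W_\ep y,\qquad W_\ep=|w|^2+2ww^\top,\]
where $K_\ep(\sigma)$ acts on the harmonic $e^{ip\tau}$ as the inverse of
\[\cL_\ep+\nu+g\big[\ep^{-1}\omega^2(p^2-1)-ip\sigma-\ep\sigma^2/(4\omega^2)\big].\]
Let $\sigma$ range over a compact subset of $\operatorname{Re}\sigma>0$. For $|p|\ge3$ these inverses are $O(\ep p^{-2})$. For $p=\pm1$ they converge in norm to $(\cL_0+\nu\mp ig\sigma)^{-1}$, by Lemma~\ref{conv} and the identity $(\cL_\ep+\zeta)^{-1}=(1+\zeta\cL_\ep^{-1})^{-1}\cL_\ep^{-1}$. Also $W_\ep\to\frac43\cos^2\tau\,(|\Psi|^2+2\Psi\Psi^\top)$ uniformly. The analytic families $F_\ep(\sigma)=1-K_\ep(\sigma)W_\ep$ therefore converge locally uniformly to a family $F_0(\sigma)$. All are compact perturbations of the identity, since the potentials decay.

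Insert $y=y_1\cos\tau+gy_2\sin\tau$ in $F_0(\sigma)y=0$. In the variables of \eqref{D} this gives
\[\delta L_+y_1=\sigma y_2,\qquad\delta L_-y_2=-\sigma y_1 .\]
By Lemma~\ref{env}, $F_0$ is singular at $\sigma_0=\delta\sqrt z>0$. It is invertible for large real $\sigma$, so $\sigma_0$ is an isolated singular point by the analytic Fredholm theorem.

Take a small closed disc about $\sigma_0$. On its boundary $F_\ep^{-1}$ is uniformly bounded for small $\ep$. Suppose $F_\ep$ were invertible on the whole disc along a sequence $\ep\to0$. The maximum principle would bound $F_\ep(\sigma_0)^{-1}$, and $F_0(\sigma_0)$ would be invertible, which is false. Hence $F_\ep(\sigma_\ep)$ has a kernel for some $\sigma_\ep\to\sigma_0$. This gives the multiplier $\mu=\exp(\pi\ep\sigma_\ep/\omega^2)$.
\end{proof}

\section{Concluding remarks}\label{sec:con}
One variational problem produces breathers over the whole gap of the lattice \eqref{model}. Its solutions are the single-cell breathers at weak coupling and approach localized semi-Dirac solitons as the gap closes.

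Several questions remain open. We have not shown that the ground states form a continuous curve in $\lambda$, so their identity with the numerical branch of \cite{Hof} is proved only at weak coupling. Uniqueness of the soliton, which removes the subsequence from Theorem~\ref{limit}, is proved only for $\nu$ near $-1$. The constants in \eqref{gauss} are shown to be nonzero only for $\nu\le0$ and small $\ep$. Finally, Theorem~\ref{stab} does not cover the center of the gap, where the transition near $\lambda=0.45$ reported in \cite{Hof} remains a numerical observation.

\end{document}
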